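\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Sh}{\widehat{S}}

\title{\bf Simpler Approximate(d) Text-to-Pattern $\bm{L_1}$ Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uzna\'nski [2018] showed that the $L_1$ distances between a pattern of length $m$ and all $m$-substrings of a text of length $n$ can be $(1\pm\varepsilon)$-approximated in time $\widetilde\bigo(\varepsilon^{-1}n)$. Studen\'y and Uzna\'nski [CPM 2019] gave a deterministic algorithm with fewer logarithmic factors. Both assemble $|x-y|$ from signed contributions of all bit positions. We obtain the better of the two bounds from a single lemma with a two-paragraph proof. In our estimator one bit position yields $|x-y|$ exactly, and the others add at most a small geometric series. The same lemma gives a short proof of the $\widetilde\bigo((m+k\sqrt m)\cdot n/m)$ bound for reporting the distances up to $k$, and a randomized approximation in time $\widetilde\bigo(\varepsilon^{-1/2}n)$.
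\end{abstract}

\section{Introduction}

In a text-to-pattern distance problem we slide a pattern $P$ of length $m$ along a text $T$ of length $n$, and report at every alignment how much the two differ. Abrahamson \cite{Abr87} computed all Hamming distances in time $\bigo(n\sqrt{m\log m})$, and the same bound holds for $L_1$ distances \cite{CCI05,ALPU05}. Two relaxations admit faster algorithms.

The first allows a multiplicative error of $1\pm\varepsilon$. For Hamming distance, Karloff's time $\widetilde\bigo(\varepsilon^{-2}n)$ \cite{Kar93} was lowered to $\widetilde\bigo(\varepsilon^{-1}n)$ by Kopelowitz and Porat \cite{KP15,KP18}, and further in \cite{CJVX23,FKN26,Uzn26}. For $L_1$ distance, Lipsky and Porat \cite{LP11} achieved $\widetilde\bigo(\varepsilon^{-2}n)$. The main theorem of Uzna\'nski \cite{Uzn18}, published in \cite{GU18}, is a Monte Carlo algorithm running in time $\bigo(\varepsilon^{-1}n\log^3n\log m)$. Studen\'y and Uzna\'nski \cite{SU19} then removed the randomness and two logarithmic factors, and covered every $L_p$ with constant $p\ge1$. Theirs is the simplest earlier proof that we know of.

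The second relaxation asks only for the distances that are at most $k$. For $L_1$ distance, Amir et al.\ \cite{ALPU05} gave an $\bigo(n\sqrt{k\log k})$ algorithm. The second theorem of \cite{Uzn18} is a deterministic algorithm with runtime $\bigo((m\log^3m+m\log^2n+k\sqrt{m\log m}\log^2n)\cdot n/m)$. It goes through run-length encoded instances and a reduction to Hamming distance.

\paragraph{Problem definition and preliminaries.}
The strings $T=t_1\ldots t_n$ and $P=p_1\ldots p_m$, with $2\le m\le n$, have letters in $\{0,\ldots,M-1\}$, where $2\le M\le\mathrm{poly}(n)$. The distance at alignment $i\in\{0,\ldots,n-m\}$ is
\[
S[i]=\sum_{j=1}^m|t_{i+j}-p_j|.
\]
The \emph{approximate} problem asks for every $S[i]$ up to a factor of $1\pm\varepsilon$. We take $m^{-2}\le\varepsilon\le1$, as for smaller $\varepsilon$ the naive $\bigo(nm)$ algorithm meets our bounds. The \emph{$k$-approximated} problem, for $k\ge1$, asks for $S[i]$ where $S[i]\le k$ and for $\infty$ elsewhere.

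We work on a RAM with $\Theta(\log n)$-bit words, and $\widetilde\bigo$ hides powers of $\log n$. We write $f(X)$ for the result of applying $f$ to each letter of $X$. We use the standard fact that for integer strings $A,B$ of lengths $n\ge m$ with polynomially bounded entries, the \emph{convolution} $(A\star B)[i]=\sum_j a_{i+j}b_j$ is computed exactly by FFT in time $\bigo(n\log m)$.

\paragraph{Our results.}
We reprove the main theorem of \cite{Uzn18} in the stronger form due to \cite{SU19}. The bound is theirs, and our contribution is the proof.

\begin{theorem}\label{th:approximate}
An array $\Sh$ with $S[i]\le\Sh[i]\le(1+\varepsilon)S[i]$ for all $i$ can be computed deterministically in time $\bigo(\varepsilon^{-1}n\log m\log M)$.
\end{theorem}

The same construction gives the second theorem of \cite{Uzn18}, with fewer logarithmic factors since $\log M=\bigo(\log n)$. We do not revisit that paper's reductions between $L_1$ and Hamming distance, as we do not need them.

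\begin{theorem}\label{th:approximated}
The $k$-approximated $L_1$ distances can be computed deterministically in time $\bigo((m\log m+k\sqrt{m\log m})\log M\cdot n/m)$.
\end{theorem}

Choosing the single parameter of our algorithm at random also improves the dependence on $\varepsilon$. To our knowledge this bound is new.

\begin{corollary}\label{cor:random}
There is a Monte Carlo algorithm that $(1+\varepsilon)$-approximates all $L_1$ distances with high probability in time $\widetilde\bigo(\varepsilon^{-1/2}n)$.
\end{corollary}

\paragraph{Overview of the techniques.}
The algorithms of \cite{Uzn18,SU19} inspect, at every bit position, a window of about $\log\varepsilon^{-1}$ bits of each letter. We keep this framework, but change what is computed there.

In \cite{Uzn18}, each position contributes one signed bit of $x-y$, with the sign guessed from the window. Long carries, as in $1000_2-0111_2$, spoil the guess, so the proof needs a random shift, a bound on the distribution of carry lengths, and median amplification. In \cite{SU19}, the letters are rounded at every scale, the distance is written as a telescoping sum, and each term is replaced by a modular counterpart. Four lemmas then compare the true and the modular terms over three ranges of scales. For $p=1$ the calculations shorten, but the rounding, the telescoping and the term-by-term comparison remain.

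Our proof has none of these steps. Let $\mu$ be the midpoint of the smallest dyadic interval containing $x\ne y$. Then $|x-y|=|x-\mu|+|y-\mu|$, which is a function of $x$ plus a function of $y$. The only expensive part is to test that $x$ and $y$ lie in the same interval, and we test this modulo $q\approx2/\varepsilon$. The right interval always passes the test. A wrong pair of intervals passes only if they are about $q$ lengths apart, and then what it adds is negligible.

Splitting a comparison at the highest differing bit is a classical device. It is used, for example, in the exact reductions to Hamming distance of \cite{GLU17} and, with hashed prefixes, in randomized protocols for comparing integers \cite{Nis93}. Hashing into a small range followed by Markov's inequality, as in Corollary~\ref{cor:random}, follows \cite{KP18}. For Theorem~\ref{th:approximated} we combine our formula with known tools from the $k$-mismatch problem: filtering of alignments \cite{CFPSS16,CGKKP20}, kangaroo jumps \cite{LV86}, and taking differences along an approximate period \cite{CKP19,CGKKP20}.

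\section{Proof of Theorem~\ref{th:approximate}}

\begin{algorithm}[h]
\caption{Approximating the $L_1$ distances, with $\chi$ and $w$ as in \eqref{eq:features}.}
\label{alg:main}
\KwIn{Strings $T$ and $P$, an integer $q\ge2$.}
$\Sh\gets[0\ldots0]$\;
\For{$s\in\{1,2,4,\ldots\}$ with $s<M$}{
  \For{$c\gets0$ \KwTo $2q-1$}{
    $\Sh\gets\Sh+w_{s,c}(T)\star\chi_{s,\bar c}(P)+\chi_{s,c}(T)\star w_{s,\bar c}(P)$\;
  }
}
\Return{$\Sh$}\;
\end{algorithm}

A \emph{scale} is a power of two $s<M$, so there are $L=\lceil\log_2M\rceil$ scales. At scale $s$ we cut the integers into \emph{blocks} of length $2s$, each made of two halves of length $s$. The letter $x$ lies in block number $\lfloor x/2s\rfloor$, at distance $d_s(x)=|(x\bmod2s)-s|\le s$ from its midpoint.

Fix an integer $q\ge2$. Call $s$ \emph{active} for letters $x,y$ if their block numbers are congruent modulo $q$, and one of them lies in a left half and the other in a right half. We estimate $|x-y|$ by
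\[
D_q(x,y)=\sum_{s\text{ active}}\bigl(d_s(x)+d_s(y)\bigr).
\]

\begin{lemma}\label{lem:main}
For all letters $x,y$ we have $|x-y|\le D_q(x,y)\le\bigl(1+\frac{2}{q-1}\bigr)|x-y|$. Moreover, $D_q(x,y)=|x-y|$ unless their block numbers at some scale differ by a nonzero multiple of $q$.
\end{lemma}

\begin{proof}
If $x=y$, no scale is active. Otherwise, $x$ and $y$ lie in opposite halves of \emph{the same} block at exactly one scale, that of their highest differing bit. This scale is active. The midpoint of the block is between $x$ and $y$, so the scale contributes exactly $|x-y|$.

At any other active scale $s$, the block numbers differ by a nonzero multiple of $q$. So $q-1$ whole blocks lie between $x$ and $y$, which gives $2s<|x-y|/(q-1)$. Such a scale contributes at most $2s$. Distinct powers of two below $|x-y|/(q-1)$ sum to less than $2|x-y|/(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approximate}]
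The residue $\lfloor x/s\rfloor\bmod2q$ records the half containing $x$ in its last bit, and the block number modulo $q$ in its other bits. Hence $s$ is active exactly when the residues of $x$ and $y$ are $c$ and $\bar c$ for some $c$, where $\bar c$ is $c$ with the last bit flipped. Put
\begin{equation}\label{eq:features}
\chi_{s,c}(x)=\mathbf 1\bigl[\lfloor x/s\rfloor\bmod2q=c\bigr],\qquad w_{s,c}(x)=d_s(x)\,\chi_{s,c}(x).
\end{equation}
Then
\begin{equation}\label{eq:products}
D_q(x,y)=\sum_s\sum_{c=0}^{2q-1}\Bigl(w_{s,c}(x)\,\chi_{s,\bar c}(y)+\chi_{s,c}(x)\,w_{s,\bar c}(y)\Bigr).
\end{equation}
So Algorithm~\ref{alg:main} outputs $\Sh[i]=\sum_jD_q(t_{i+j},p_j)$. It uses $4qL$ convolutions, each prepared and computed in time $\bigo(n\log m)$. For $q=1+\lceil2/\varepsilon\rceil$, Lemma~\ref{lem:main} gives $S[i]\le\Sh[i]\le(1+\varepsilon)S[i]$.
\end{proof}

This completes the proof of the main theorem. The corollary holds because, for a random $q$, the error is rare as well as small.

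\begin{proof}[Proof of Corollary~\ref{cor:random}]
Draw $q$ uniformly from the primes in $(K,2K]$, which we list by sieving. By Chebyshev's bound there are $\Omega(K/\log K)$ of them. Fix $x,y$. By Lemma~\ref{lem:main}, the error $D_q(x,y)-|x-y|$ lies between $0$ and $2|x-y|/K$. It vanishes unless $q$ divides one of at most $L$ positive integers below $M$, and these have at most $L^2$ prime divisors in total. Therefore
\[
\mathbb E\bigl[\Sh[i]-S[i]\bigr]=\bigo\bigl(L^2K^{-2}\log K\bigr)\cdot S[i].
\]
For $K=\lceil C\varepsilon^{-1/2}\log^{3/2}n\rceil$ with a large enough constant $C$, this is at most $\varepsilon S[i]/2$. By Markov's inequality, $\Sh[i]\le(1+\varepsilon)S[i]$ with probability at least $1/2$. No run underestimates, so the entrywise minimum of $\Theta(\log n)$ independent runs is correct everywhere with high probability. Each run takes time $\bigo(KLn\log m)$.
\end{proof}

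\section{Proof of Theorem~\ref{th:approximated}}

We need one more standard tool, used in the kangaroo jumps of \cite{LV86}. After deterministic $\bigo(N\log N)$-time preprocessing of a string of length $N$, the length of the longest common prefix of any two of its suffixes can be found in constant time.

Cover the alignments by $\bigo(n/m)$ pieces of the text, each of length at most $2m$. We may thus assume $n\le2m$ and aim for time $\bigo((m\log m+k\sqrt{m\log m})L)$.

Run Algorithm~\ref{alg:main} with $q=3$, which gives $S\le\Sh\le2S$ in time $\bigo(Lm\log m)$. Call $i$ a \emph{candidate} if $\Sh[i]\le2k$. Every other alignment has $S[i]>k$, so it suffices to compute $S$ exactly at the candidates. A candidate has $S[i]\le2k$, and hence at most $2k$ mismatches.

\paragraph{No two candidates within distance $k$.}
There are at most $m/k+1$ candidates. For each, we jump from mismatch to mismatch by longest common prefix queries and add up the differences, in time $\bigo(\min(k,m))$. With the preprocessing, this takes time $\bigo(m\log m)$ in total.

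\paragraph{Two candidates $i$ and $i+\rho$ with $1\le\rho\le k$.}
Note that $\rho\le m$. Trim $T$ so that its first and last alignments are candidates. Call a position $a>\rho$ of a string $X$ a \emph{break} if $x_a\ne x_{a-\rho}$.

We claim that $P$ and $T$ have $\bigo(k)$ breaks. The letters $p_j$ and $p_{j-\rho}$ face the same text letter in the alignments $i$ and $i+\rho$. So every break of $P$ causes a mismatch in one of the two, and $P$ has at most $4k$ breaks. Changing a letter creates at most two breaks, so the $m$-substring of $T$ at any candidate has at most $8k$. As $n\le2m$, every pair $(a-\rho,a)$ of text positions lies in the first or the last such substring, unless $m<a\le m+\rho$. Thus $T$ has at most $16k+\rho$ breaks.

Now take $q=M$. By Lemma~\ref{lem:main}, $D_M(x,y)=|x-y|$, so \eqref{eq:products} has the form
\[
|x-y|=\sum_\lambda f_\lambda(x)\,g_\lambda(y).
\]
For a given letter, at most two $f_\lambda$ and two $g_\lambda$ per scale are nonzero, and they are found in constant time per scale. Define the polynomials
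\[
F_\lambda=(1-z^\rho)\sum_{a=1}^nf_\lambda(t_a)z^a,\qquad
G_\lambda=(1-z^\rho)\sum_{j=1}^mg_\lambda(p_j)z^{m-j},\qquad
H=\sum_{a,j}|t_a-p_j|\,z^{a+m-j}.
\]
All have degree $\bigo(m)$. We have $\sum_\lambda F_\lambda G_\lambda=(1-z^\rho)^2H$, and $S[i']$ is the coefficient of $z^{m+i'}$ in $H$ for every alignment $i'$. Division by $1-z^\rho$ is a prefix sum with stride $\rho$ and takes time $\bigo(m)$. It remains to compute $\sum_\lambda F_\lambda G_\lambda$.

For $\rho<a\le n$, the coefficient of $z^a$ in $F_\lambda$ is $f_\lambda(t_a)-f_\lambda(t_{a-\rho})$, which is zero unless $a$ is a break. Only $2\rho$ other exponents can occur, and each exponent occurs in at most $4L$ of the $F_\lambda$. The same reasoning applies to the $G_\lambda$. So if $F_\lambda$ and $G_\lambda$ together have $N_\lambda$ nonzero terms, then $\sum_\lambda N_\lambda=\bigo(kL)$. We list these terms and sort them by $\lambda$, in time $\bigo(m\log m)$ per scale.

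For each $\lambda$ with $N_\lambda>0$, we add $F_\lambda G_\lambda$ to a running total. As in \cite{Abr87}, we multiply term by term or by FFT, whichever is cheaper. The total cost is of order
\[
\sum_\lambda\min\bigl(N_\lambda^2,\;m\log m\bigr)\le\sum_\lambda N_\lambda\sqrt{m\log m}=\bigo\bigl(kL\sqrt{m\log m}\bigr),
\]
which proves Theorem~\ref{th:approximated}.\qed

\end{document}
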